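\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\qtn}[1]{[#1]_{q,t}}
\newcommand{\la}{\lambda}

\title{On a Skew Schur Expansion of $\Delta_{e_2}e_n[X]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\qtn{m}=(q^m-t^m)/(q-t)$. Qiu, Remmel, Sergel, and Xin proved that
every Schur coefficient of $\Delta_{e_2}e_n[X]$ is a sum of terms
$(qt)^j\qtn{m}$. We give a short proof, in which the only cancellation
needed for positivity is a $2\times 2$ Jacobi--Trudi identity. It expands
$\Delta_{e_2}e_n[X]$ in skew Schur functions and gives a closed formula for
each Schur coefficient.
\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

We work with symmetric functions in $X=x_1+x_2+\cdots$ over
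$\mathbb{Q}(q,t)$, and square brackets indicate plethystic substitution. As
usual, $e_k$, $h_k$, $s_\la$, and $\tH_\mu$ are the elementary, complete
homogeneous, Schur, and modified Macdonald functions, with $e_k=h_k=0$ for
$k<0$. The involution $\omega$ sends $s_\la$ to $s_{\la'}$. A cell $c$ of a
partition $\mu$ has arm $a(c)$, leg $\ell(c)$, coarm $a'(c)$, and coleg
$\ell'(c)$. Put
\begin{align*}
M&=(1-q)(1-t), &
B_\mu&=\sum_{c\in\mu}q^{a'(c)}t^{\ell'(c)},\\
\Pi_\mu&=\prod_{c\in\mu,\ c\neq(0,0)}\bigl(1-q^{a'(c)}t^{\ell'(c)}\bigr), &
w_\mu&=\prod_{c\in\mu}\bigl(q^{a(c)}-t^{\ell(c)+1}\bigr)
       \bigl(t^{\ell(c)}-q^{a(c)+1}\bigr),
\end{align*}
where $(0,0)$ is the corner cell. For a symmetric function $f$, the linear
operator $\Delta_f$ is given by $\Delta_f\tH_\mu=f[B_\mu]\tH_\mu$. The
\emph{$q,t$-analog} of $m\geq1$ is $\qtn{m}=(q^m-t^m)/(q-t)$.

Haglund, Remmel, and Wilson \cite{HRW} conjectured that the Schur
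coefficients of $\Delta_{e_k}e_n$ lie in $\N[q,t]$. This now follows from
the rise version of their Delta conjecture, proved in \cite{DM} and
\cite{BHMPS}, together with the Schur positivity of LLT polynomials
\cite{GH}. It is a stronger property for a coefficient to be a sum of terms
$(qt)^j\qtn{m}$, as $q^3+t^3=\qtn{4}-qt\,\qtn{2}$ shows. The stronger
property holds for $k=n$ by Haiman's theorem on diagonal coinvariants
\cite{Haiman}, and for $k=1$ by a formula in \cite{HRW}. For $k=2$ it is the
main result of Qiu, Remmel, Sergel, and Xin.

\begin{theo}[\cite{QRSX}]\label{t-main}
For every $n\geq1$ and $\la\vdash n$, the coefficient
$g_\la=\langle\Delta_{e_2}e_n,s_\la\rangle$ is a linear combination of the
polynomials $(qt)^j\qtn{i-j}$, $i>j\geq0$, with non-negative integer
coefficients.
\end{theo}

There are four proofs in \cite{QRSX}. One constructs an injection on marked
tableaux, one cancels the entries of an array in three cases modulo $3$, and
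two decompose a rational generating function by computer. Our goal is a
proof that needs no injection, case analysis, or computer. We do not extract
the coefficient of $s_\la$ until the end. The positive and negative terms
then pair off into determinants, and each determinant is a skew Schur
function.

Like \cite{QRSX}, we begin with an identity of Haglund \cite{Hag}, which we
write in plethystic form. A proof is included in Section~\ref{s-haglund}.

\begin{lem}\label{l-haglund}
For $n,d\geq1$,
\begin{equation}\label{e-haglund}
\Delta_{e_{d-1}}e_n[X]=\sum_{\mu\vdash d}\frac{MB_\mu\Pi_\mu}{w_\mu}\,
e_n[XB_\mu].
\end{equation}
\end{lem}

When $d=2$, positivity is visible at once:
\[
\Delta_{e_1}e_n=\frac{e_n[X(1+q)]-e_n[X(1+t)]}{q-t}
=\sum_{i=1}^n\qtn{i}\,e_ie_{n-i}.
\]
When $d=3$, we have
\begin{align*}
w_{(3)}&=M(1-q^2)(1-q^3)(q-t)(q^2-t), &
B_{(3)}\Pi_{(3)}&=(1-q^2)(1-q^3),\\
w_{(2,1)}&=M^2(q^2-t)(t^2-q), &
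B_{(2,1)}\Pi_{(2,1)}&=M(1+q+t),
\end{align*}
and the values for $(1,1,1)$ are those for $(3)$ with $q$ and $t$ exchanged.
Hence
\begin{multline}\label{e-three}
\Delta_{e_2}e_n=\frac{e_n[X(1+q+q^2)]}{(q-t)(q^2-t)}
+\frac{(1+q+t)\,e_n[X(1+q+t)]}{(q^2-t)(t^2-q)}\\
+\frac{e_n[X(1+t+t^2)]}{(t-q)(t^2-q)}.
\end{multline}
We regroup these three terms into two.

\begin{lem}\label{l-split}
Let $E(z)=\sum_{k\geq0}e_k[X]z^k$ and
\[
\Phi(q,t)=E(q)\,\frac{E(q^2)-E(t)}{q^2-t}.
\]
Then $(q-t)\Delta_{e_2}e_n$ is the part of degree $n$ in $X$ of
$E(1)\bigl(\Phi(q,t)-\Phi(t,q)\bigr)$.
\end{lem}

\begin{proof}
For monomials $y$ and $z$, the function $e_n[X(1+y+z)]$ is the part of
degree $n$ of $E(1)E(y)E(z)$. Multiply \eqref{e-three} by $q-t$, and split
its middle term using
\[
\frac{(q-t)(1+q+t)}{(q^2-t)(t^2-q)}=\frac{1}{t^2-q}-\frac{1}{q^2-t}.
\]
The terms over $q^2-t$ give $E(1)\Phi(q,t)$, and the terms over $t^2-q$ give
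$-E(1)\Phi(t,q)$.
\end{proof}

In Section~\ref{s-det}, we expand $\Phi$ and prove Theorem~\ref{t-main}. In
Section~\ref{s-formula}, we deduce a closed formula for $g_\la$ and compare
it with the computations of \cite{QRSX}. Section~\ref{s-haglund} derives
Lemma~\ref{l-haglund} from textbook identities.

\section{Acknowledgements}

The use of Haglund's identity, the regrouping in Lemma~\ref{l-split}, and
the idea of comparing the coefficients of $q^it^j$ and $q^jt^i$ all come
from \cite{QRSX}, where they are applied to one $\la$ at a time. Gorsky,
Hawkes, Schilling, and Rainbolt \cite{GHSR} use a similar regrouping for
generalized $q,t$-Catalan numbers. The argument in Section~\ref{s-haglund}
is a standard use of Macdonald--Koornwinder reciprocity. The contribution of
this paper is the determinantal step \eqref{e-det} and the two formulas that
follow from it.

\section{Proof by Determinants}\label{s-det}

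We use the dual Jacobi--Trudi identity \cite[I, (5.5)]{Mac} in the following
case. If $\alpha_1\geq\alpha_2\geq0$ and $0\leq p\leq\alpha_1$, then
\begin{equation}\label{e-JT}
\omega s_{(\alpha_1,\alpha_2)/(p)}=
\det\begin{pmatrix}
e_{\alpha_1-p}&e_{\alpha_1+1}\\
e_{\alpha_2-p-1}&e_{\alpha_2}
\end{pmatrix}.
\end{equation}

\begin{theo}\label{t-skew}
For $n\geq1$,
\begin{equation}\label{e-skew}
\Delta_{e_2}e_n=\sum_{i>j\geq0}(qt)^j\qtn{i-j}
\sum_{r=0}^{\lfloor i/2\rfloor}
e_{n+r-i-j-1}\;\omega s_{(i+r,\,j+r+1)/(3r)}.
\end{equation}
\end{theo}

\begin{proof}
Expanding the divided difference gives
\[
\frac{E(q^2)-E(t)}{q^2-t}=\sum_{r,j\geq0}e_{j+r+1}\,q^{2r}t^j,
\]
so the coefficient of $q^it^j$ in $\Phi(q,t)$ is
$\sum_{r\geq0}e_{i-2r}\,e_{j+r+1}$. For $i>j$, the coefficient of $q^it^j$
in $\Phi(q,t)-\Phi(t,q)$ is therefore
\begin{equation}\label{e-det}
c_{ij}=\sum_{r=0}^{\lfloor i/2\rfloor}
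\bigl(e_{i-2r}\,e_{j+r+1}-e_{j-2r}\,e_{i+r+1}\bigr)
=\sum_{r=0}^{\lfloor i/2\rfloor}\omega s_{(i+r,\,j+r+1)/(3r)},
\end{equation}
by \eqref{e-JT}. Since $\Phi(q,t)-\Phi(t,q)$ is antisymmetric in $q$ and
$t$, it equals
\[
\sum_{i>j\geq0}c_{ij}\,(q^it^j-q^jt^i)
=(q-t)\sum_{i>j\geq0}c_{ij}\,(qt)^j\qtn{i-j}.
\]
The $r$-th summand of $c_{ij}$ has degree $i+j+1-r$. Multiplying by $E(1)$
and applying Lemma~\ref{l-split} gives \eqref{e-skew}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
The sum \eqref{e-skew} is finite, because a nonzero term has
$i/2\leq i-r<n$. By the Pieri rule \cite[I, (5.16)]{Mac}, each product
$e_m\,\omega s_{\alpha/(3r)}=\omega(h_m\,s_{\alpha/(3r)})$ is a sum of Schur
functions.
\end{proof}

For example, when $n=3$ the nonzero terms of \eqref{e-skew} have $(i,j,r)$
equal to $(1,0,0)$, $(2,0,0)$, $(2,0,1)$, $(3,0,1)$, $(4,0,2)$, and
$(2,1,1)$. In this order, they give
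\begin{align*}
\Delta_{e_2}e_3
&=e_1s_2+\qtn{2}\,s_{21}+\qtn{2}\,e_1e_2+\qtn{3}\,e_1e_2
  +\qtn{4}\,e_3+qt\,e_3\\
&=s_3+\bigl(1+2\qtn{2}+\qtn{3}\bigr)s_{21}
  +\bigl(\qtn{2}+\qtn{3}+\qtn{4}+qt\bigr)s_{111}.
\end{align*}

\section{A Closed Formula for $g_\la$}\label{s-formula}

\subsection{The formula}

The paper \cite{QRSX} also describes $g_\la$ explicitly, both by marked
tableaux and by a recursion. Writing out the Pieri rule in \eqref{e-skew}
gives a description by two chains of inequalities.

\begin{theo}\label{t-count}
Let $\la\vdash n$. If $\la_1>3$, then $g_\la=0$. Otherwise
\[
g_\la=\sum_{(a,b)}\ \sum_{(i,j)}(qt)^j\qtn{i-j},
\]
where the outer sum is over integers with
\begin{equation}\label{e-outer}
\la'_3\leq b\leq\la'_2\leq a\leq\la'_1,
\end{equation}
and the inner sum is over integers $i>j\geq0$ with
\begin{equation}\label{e-inner}
a+2b\ \leq\ i+2j+2\ \leq\ 2a+b\ \leq\ 2i+j+1.
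\end{equation}
\end{theo}

\begin{proof}
Apply $\omega$ to \eqref{e-skew} and take the coefficient of $s_{\la'}$. By
the Pieri rule, $s_{(i+r,\,j+r+1)/(3r)}$ is the sum of the $s_{(a,b)}$ with
\[
r=i+j+1-a-b\qquad\text{and}\qquad 0\leq b\leq j+r+1\leq a\leq i+r.
\]
Eliminating $r$ leaves $b\geq0$ and \eqref{e-inner}. The bounds on $r$ in
\eqref{e-skew} impose nothing further, since
\[
3r=(i+r-a)+(j+r+1-b)\geq0,\qquad i-2r=b+(a-j-r-1)\geq0.
\]
By the Pieri rule again, $s_{\la'}$ occurs in $h_{n-a-b}\,s_{(a,b)}$ once if
$\la'_4=0$ and \eqref{e-outer} holds, and does not occur otherwise.
\end{proof}

For example, take $\la=(2,1,1)$, so that $\la'=(3,1)$. The six pairs $(a,b)$
contribute the following inner sums.
\[
\begin{array}{c|c|c}
 & b=0 & b=1\\ \hline
a=1 & 0 & 1\\
a=2 & \qtn{2} & \qtn{2}+\qtn{3}\\
a=3 & \qtn{3}+\qtn{4}+qt & \qtn{3}+\qtn{4}+\qtn{5}+qt\,\qtn{2}
\end{array}
\]
Their total is
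\[
g_{(2,1,1)}=1+2\qtn{2}+3\qtn{3}+2\qtn{4}+\qtn{5}+qt\bigl(1+\qtn{2}\bigr),
\]
which agrees with the value found in \cite{QRSX}.

\subsection{The relation with the earlier direct computation}

The longest step of the direct computation in \cite{QRSX} evaluates a
quantity denoted there by $g_\la[0,0,k]$, which equals
$g_{(1^k)}-g_{(1^{k-1})}$ for $k\geq2$. In Theorem~\ref{t-count}, this
difference is the inner sum for $(a,b)=(k,0)$. The first inequality of
\eqref{e-inner} then follows from the last. With $m=i-j$, the other two read
$m+3j+2\leq2k\leq2m+3j+1$. Thus
\[
g_{(1^k)}-g_{(1^{k-1})}=\sum_{j\geq0}(qt)^j
\sum_{m=k-\lfloor(3j+1)/2\rfloor}^{2k-2-3j}\qtn{m},
\]
where empty sums are zero. This is the formula that \cite{QRSX} obtains by
treating the residues of $k$ modulo $3$ separately.

\section{Proof of Haglund's Identity}\label{s-haglund}

We use three standard facts, which may be found in \cite{GHT} and
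\cite[Chapter~2]{HagBook}. They are the Cauchy identity,
Macdonald--Koornwinder reciprocity, and Macdonald's evaluation formula. For
$n\geq1$, nonempty partitions $\mu$ and $\nu$, and a variable $u$, they
state that
\begin{align}
e_n[XY/M]&=\sum_{\nu\vdash n}\frac{\tH_\nu[X]\,\tH_\nu[Y]}{w_\nu},
\label{e-cauchy}\\
\Pi_\mu\,\tH_\nu[MB_\mu]&=\Pi_\nu\,\tH_\mu[MB_\nu],\label{e-recip}\\
\tH_\mu[1-u]&=\prod_{c\in\mu}\bigl(1-u\,q^{a'(c)}t^{\ell'(c)}\bigr).
\label{e-eval}
\end{align}

\begin{proof}[Proof of Lemma~\ref{l-haglund}]
Take \eqref{e-cauchy} in degree $d$, with $X=MB_\nu$ and $Y=1-u$. The left
side is $\sum_k(-u)^kh_k[B_\nu]\,e_{d-k}[B_\nu]$. By \eqref{e-eval},
comparing coefficients of $-u$ gives
\begin{equation}\label{e-step}
B_\nu\,e_{d-1}[B_\nu]=\sum_{\mu\vdash d}\frac{B_\mu\,\tH_\mu[MB_\nu]}{w_\mu}.
\end{equation}
Let $R_d$ be the right side of \eqref{e-haglund}. Expand $e_n[XB_\mu]$ by
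\eqref{e-cauchy} with $Y=MB_\mu$, and then use \eqref{e-recip} and
\eqref{e-step}:
\begin{align*}
R_d&=\sum_{\nu\vdash n}\frac{M\,\tH_\nu[X]}{w_\nu}
\sum_{\mu\vdash d}\frac{B_\mu\Pi_\mu\,\tH_\nu[MB_\mu]}{w_\mu}\\
&=\sum_{\nu\vdash n}e_{d-1}[B_\nu]\,\frac{MB_\nu\Pi_\nu}{w_\nu}\,\tH_\nu[X].
\end{align*}
Hence $R_d=\Delta_{e_{d-1}}R_1$. Finally, $R_1=e_n[X]$, because
$B_{(1)}=\Pi_{(1)}=1$ and $w_{(1)}=M$.
\end{proof}

\end{document}
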